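\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The centre-stable manifold by shooting]{A Short Construction of the Centre-Stable Manifold for the Cubic Focusing Schr\"odinger Equation in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beceanu's thesis asserts that the ground state solitons of the focusing cubic Schr\"odinger equation in $\R^3$ lie on a real analytic hypersurface of $\dot H^{1/2}$ made of asymptotically stable solutions. We construct this hypersurface by a short shooting argument and show that it is invariant, centre-stable and $C^\infty$. We then prove that it is \emph{not} real analytic, so the original statement has to be corrected.

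The construction works in $\dot H^{1/2}$ near every moving soliton. Near a soliton at rest it requires even data or slightly better low frequencies. Without such a condition a linear estimate needed in the proof is false, and we leave that case open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
We study the equation
\begin{equation}\label{nls}
i\partial_t\psi+\Delta\psi+|\psi|^2\psi=0,\qquad x\in\R^3.
\end{equation}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. For $p=(\alpha,v,y,\vartheta)$ with $\alpha>0$, put
\[
G_pf(x)=e^{i\vartheta+iv\cdot(x-y)}\,\alpha f(\alpha(x-y)),\qquad w_p=G_pQ .
\]
The $w_p$ are the \emph{solitons}. Along a path $p(t)$, the function $w_{p(t)}$ solves \eqref{nls} exactly when the \emph{defect}
\[
\kappa=\big(\dot\alpha,\ \dot v,\ \dot y-2v,\ \dot\vartheta-\alpha^2-|v|^2\big)
\]
vanishes. We treat three settings at once, each with a space $X$ and a class of \emph{admissible} solitons:
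\begin{enumerate}
\item[(a)] $X=\dot H^{1/2}$, and the solitons with $v\neq0$;
\item[(b)] $X$ the even functions in $\dot H^{1/2}$, and the even solitons ($v=y=0$);
\item[(c)] $X=\dot H^s\cap\dot H^{1/2}$ with $0\le s<1/2$, and all solitons.
\end{enumerate}
Set $s=1/2$ in (a) and (b). Let $X^\gamma=\dot W^{s,\gamma}\cap\dot W^{1/2,\gamma}$ and $S(I)=L^\infty(I;X)\cap L^2(I;X^6)$.

\begin{theorem}[Main result]\label{main}
In each setting there is a $C^\infty$ submanifold $\mc N\subset X$ of codimension one that contains the admissible solitons. Each $\psi(0)\in\mc N$ generates a solution for all $t\ge0$, and the following hold.
\begin{enumerate}
\item $\psi=w_{p(t)}+r$, where
\[
\|r\|_{S(0,\infty)}\le C\|r(0)\|_X\le C\inf_{p'}\|\psi(0)-w_{p'}\|_X,\qquad
\|\kappa\|_{L^1\cap L^\infty}\le C\|r(0)\|_X^2 .
\]
The constants depend on $\alpha(0)$ and $v(0)$, locally uniformly.
\item For every $\rho>0$, the functions $\psi$, $w_p$, $r$ depend smoothly on $\psi(0)\in\mc N$ in the norm $\sup_te^{-\rho t}\|\cdot\|_{S(0,t)}$. On a bounded time interval they are restrictions of real analytic maps defined on an open subset of $X$.
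\item $r(t)=e^{it\Delta}r_++o_X(1)$ as $t\to\infty$, for some $r_+\in X$.
\item $\psi(t)\in\mc N$ for all $t\ge0$ and for small $t<0$.
\item Near each admissible soliton, $\mc N$ is a centre-stable manifold. It contains all nearby data whose solutions stay close, for $t\ge0$, to the translates and phase rotations of that soliton.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nonan}
In settings {\rm(a)} and {\rm(c)}, $\mc N$ is not a real analytic submanifold in any neighbourhood of an admissible soliton. Hence no real analytic hypersurface of $\dot H^{1/2}$ through a moving soliton has property {\rm(1)}.
\end{theorem}

Theorem \ref{main} falls short of the main theorem of \cite{Bec} in three respects.

\emph{Analyticity.} In \cite{Bec,Bec2} the manifold, and the global-in-time dependence on data, are said to be real analytic. By Theorem \ref{nonan} the theorem is false in that form. The argument of \cite[\S2.5]{Bec} relies on the bound $\|\partial^\beta Q\|_2\le C_1C_2^{|\beta|}$. This would make $\widehat Q$ compactly supported, whereas $\widehat Q$ is analytic and nonzero.

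\emph{Solitons at rest.} General $\dot H^{1/2}$ data near a soliton with $v=0$ are not covered. The proof in \cite{Bec} controls localized terms by the $\dot W^{1/2,6}$ norm, but that norm does not control local averages. Lemma \ref{free} supplies a substitute in settings (a)--(c), and Remark \ref{fail} shows that the substitute fails in the remaining case. We do not know whether (1) holds there.

\emph{Normalization.} The parameters of \cite{Bec} are $D=y-2\int_0^t v$ and $\Gamma=\vartheta-v\cdot y-\int_0^t(\alpha^2-|v|^2)$. In these terms $\kappa=(\dot\alpha,\dot v,\dot D,\dot\Gamma+\dot v\cdot y+v\cdot\dot D)$. So we bound $\dot\Gamma+\dot v\cdot y$, the combination that the modulation equations produce (compare \cite{Sch}), and claim nothing about $\dot\Gamma$ alone. Nor do we claim uniformity in $v$, since boosts are unbounded on $\dot H^{1/2}$. In setting (b) these distinctions disappear.

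\subsection{Background and history of the problem}
The modulation method is due to Weinstein \cite{Wei} and Soffer--Weinstein \cite{SW}. Schlag \cite{Sch} used it to build a Lipschitz hypersurface of asymptotically stable data for \eqref{nls} in $H^1\cap W^{1,1}$. Beceanu treated a weighted space in \cite{Bec0} and the critical space in \cite{Bec,Bec2}. The shortest earlier construction we know is that of Nakanishi--Schlag \cite{NS}, for radial $H^1$ data.

These are Lyapunov--Perron fixed point arguments, whose main burden is to compare solutions with different parameter paths. We never make that comparison. We stop each solution when its unstable component reaches a fixed size, and show that this component increases with one coordinate of the data. Existence and uniqueness then come from the intermediate value theorem. Smoothness comes from the exponential convergence of finite-time approximations.

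Several ingredients are borrowed. The comparison of Duhamel kernels in Section \ref{td} is Beceanu's \cite[\S3.7]{Bec}, as is the damping of the discrete modes \cite{Bec3}; see also \cite{NS}. Shooting is Wa\.zewski's method, used for solitons in \cite{CMM,GN}, among others. Invariant cones go back to Hadamard; see \cite{BJ}. Deducing smoothness from a rate of approximation is Bernstein's idea. For non-analytic centre manifolds in finite dimensions, see \cite{Sij}.

\subsection{The centre-stable manifold}\label{cs}
Consider an equilibrium $w_*$ with a small neighbourhood $U$. Let $W^u$ be the set of data whose backward solutions stay in $U$ and tend exponentially to $w_*$. Following Bates--Jones \cite{BJ}, a Lipschitz manifold in $U$ is \emph{centre-stable} if
\begin{itemize}
\item solutions that start on it cannot leave it without leaving $U$;
\item it projects onto a neighbourhood of $0$ in the centre-stable subspace;
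\item it meets $W^u$ only at $w_*$.
\end{itemize}
A soliton is an equilibrium in the frame that moves and rotates with it, and (5) refers to that frame.

\subsection{Setting and notations}
All spaces are regarded as real, with $\la f,g\ra=\Re\int f\bar g$ and $\Omega(f,g)=\la if,g\ra$. Fix an admissible soliton $w_*=w_{p_*}$. By symmetry we may take $p_*=(1,v_*,0,0)$. Let $\mc O$ be its orbit under translations and phase rotations, or under phase rotations alone in setting (b). Constants may depend on $s$ and, locally uniformly, on the scale and velocity of $w_*$.

Given a path $p(t)$, define local spaces $H_\pm$ and a space of forcing terms by
\[
\|f\|_\pm=\|\la x-y(t)\ra^{\pm2}f\|_{H^{1/2}},\qquad S'(I)=L^1(I;X)+L^2(I;H_+).
\]
When no path is given, take $y=0$. The standard inequalities we use are listed in the Appendix. With $V_w\zeta=2|w|^2\zeta+w^2\bar\zeta$, the equation linearized about $w=w_{p(t)}$ is
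\begin{equation}\label{lin}
\partial_t\zeta=i\Delta\zeta+iV_w\zeta+F .
\end{equation}

\subsection{Spectrum of the Hamiltonian}
Let $A_0=i(\Delta-1)$ and $A=A_0+iV_Q$. We use the following facts, for which see \cite{Wei,Sch,HL}.

The generalized kernel of $A$ is $\mc T=\mc T_1\oplus\mc T_2$, where
\[
\mc T_1=\operatorname{span}\{iQ,\partial_jQ\},\qquad \mc T_2=\operatorname{span}\{Q+x\cdot\nabla Q,\ ix_jQ\}.
\]
One has $A\mc T_1=0$ and $A\mc T_2\subset\mc T_1$. The derivatives $\partial_pw_p$ span $G_p\mc T$, and $\Omega$ is nondegenerate on $\mc T$. Off the imaginary axis, the spectrum consists of two simple eigenvalues $\pm\sigma$, $\sigma>0$. Their eigenfunctions $Y_\pm$ are radial and decay exponentially with all derivatives. They satisfy $\Omega(\mc T,Y_\pm)=0$, and we normalize $\Omega(Y_+,Y_-)=1$.

There are no other eigenvalues, and $\pm i$ are not resonances. In \cite{Bec} this was partly assumed and partly based on numerics. It is now known: see \cite{Sch,CHS,LY} for the gap and the thresholds, and \cite{MS,Kim} for embedded eigenvalues.

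The Riesz projection $P_d$ onto $\mc D=\mc T\oplus\R Y_+\oplus\R Y_-$ is the $\Omega$-orthogonal projection. For $P_c=1-P_d$, Erdo\u gan--Schlag \cite[Theorems 1 and 2]{ES} give the time-independent bounds
\begin{equation}\label{ES}
\|e^{tA}P_c\|_{L^2\to L^2}\le C,\qquad \|e^{tA}P_c\|_{L^1\to L^\infty}\le C|t|^{-3/2}.
\end{equation}

\subsection{Linear results}
The nonlinear argument needs one linear estimate, proved in Section \ref{linsec}.

\begin{theorem}\label{linthm}
There is $\epsilon_0>0$ with the following property. Let $p$ be a $C^1$ path on $I=[0,T]$ with $|\alpha-1|+|v-v_*|+|\kappa|\le\epsilon_0$, and with $v=y=0$ in setting {\rm(b)}. Let $\zeta\in C(I;X)$ solve \eqref{lin}. Let $d(t)$ be the vector of the ten numbers $\Omega(\zeta,G_p\phi)$, as $\phi$ runs over a basis of $\mc D$. Then, uniformly in $T$,
\[
\|\zeta\|_{S(I)}+\|\zeta\|_{L^2H_-}\le C\big(\|\zeta(0)\|_X+\|F\|_{S'(I)}+\|d\|_{L^2(I)}\big).
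\]
\end{theorem}

\section{The Nonlinear Result}

\subsection{Deriving the modulation equations}

\begin{lemma}\label{modlem}
On the set $\mc U$ of functions within a fixed small distance of $\mc O$ there is a real analytic map $\psi\mapsto p$, with $\vartheta$ taken modulo $2\pi$, such that $r=\psi-w_p$ satisfies $\Omega(r,G_p\mc T)=0$. Each derivative of this map is bounded, and
\[
|\alpha-1|+|v-v_*|\le C\dist(\psi,\mc O),\qquad \|r\|_X\le C\inf_{p'}\|\psi-w_{p'}\|_X .
\]
\end{lemma}

\begin{proof}
$Q$ extends holomorphically, with exponential decay, to a sector $|\Im x|\le c\la\Re x\ra$ \cite{CN}. So $p\mapsto G_p\phi$ is analytic for $\phi=Q$ and for $\phi\in\mc T$. Since $\Omega$ is nondegenerate on $\mc T$, the implicit function theorem applies at $w_*$. Translations and phase rotations carry the resulting map along $\mc O$.

Convergence of solitons in $L^3$ forces convergence of their parameters. Therefore the local pieces agree, and $r$ vanishes on the solitons near $\mc O$. The two bounds follow from the mean value theorem. In setting (b) we argue in all of $\dot H^{1/2}$; uniqueness gives $v=y=0$ for even $\psi$.
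\end{proof}

Put $\lambda_\pm(\psi)=\Omega(r,G_pY_\mp)$. These functions have bounded derivatives of every order on $\mc U$. Because $\Omega(\mc T,Y_-)=0$,
\begin{equation}\label{dlam}
d\lambda_+(\psi)\zeta=\Omega(\zeta,G_pY_-)+O(\|r\|_X\|\zeta\|_X).
\end{equation}

When $\kappa=0$, the function $G_{p(t)}e^{\alpha^2tA}\phi$ solves \eqref{lin} with $F=0$. Also, the homogeneous flow of \eqref{lin} preserves $\Omega$. Hence, for a general path, any solution $\zeta$ of \eqref{lin} and any $\phi\in\mc D$,
\begin{equation}\label{pair}
\tfrac{d}{dt}\Omega(\zeta,G_p\phi)=-\alpha^2\Omega(\zeta,G_pA\phi)+\Omega(F,G_p\phi)+O(|\kappa|\,\|\zeta\|_-).
\end{equation}

Now let $\psi(t)\in\mc U$ solve \eqref{nls}, and write $w=w_{p(t)}$ and $q(t)=\|r(t)\|_-$. The path $p$ is $C^1$, and $r$ solves \eqref{lin} with
\begin{equation}\label{force}
F=iR-\kappa\cdot\partial_pw,\qquad R=2w|r|^2+\bar wr^2+|r|^2r .
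\end{equation}
By \eqref{A3}, $\Omega(iR,G_p\phi)=O(q^2)$. For $\phi\in\mc T$ the first two terms of \eqref{pair} vanish, and the matrix $\Omega(\partial_pw,G_p\phi)$ is invertible. This bounds $\kappa$. Taking $\phi=Y_\mp$ as well, we obtain
\begin{equation}\label{mod}
|\kappa|+|\dot\lambda_\pm\mp\alpha^2\sigma\lambda_\pm|\le Cq^2 .
\end{equation}

We will solve unstable equations backward and stable ones forward. If $\dot x_\pm=\pm\alpha^2\sigma x_\pm+E_\pm$ on $[0,t]$, Young's inequality gives
\begin{equation}\label{ode}
\begin{aligned}
|x_+(0)|+\|x_+\|_{L^2}&\le C(|x_+(t)|+\|E_+\|_{L^2}),\\
\|x_-\|_{L^2}&\le C(|x_-(0)|+\|E_-\|_{L^2}).
\end{aligned}
\end{equation}

\subsection{The shooting argument: stability}

\begin{proposition}\label{apriori}
Let $\eta$ be small and $\dist(\psi(0),\mc O)\le\eta$. The solution exists and stays within $C\eta$ of $\mc O$ for as long as $|\lambda_+|\le\eta$. On any such interval $[0,t]$,
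\begin{equation}\label{ap}
n(t):=\|r\|_{S(0,t)}+\|q\|_{L^2(0,t)}\le C\big(\|r(0)\|_X+|\lambda_+(t)|\big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $n$, $|\alpha-1|$ and $|v-v_*|$ are below a small fixed constant on $[0,t]$. By \eqref{mod}, \eqref{A1} and \eqref{A2},
\[
\|F\|_{S'}+\|\kappa\|_{L^1\cap L^\infty}+\|q^2\|_{L^2}\le Cn^2 .
\]
The only nonzero entries of $d$ are $\lambda_\pm$. So Theorem \ref{linthm} and \eqref{ode} give
\[
n\le C(\|r(0)\|_X+|\lambda_+(t)|+n^2),\qquad |\alpha-1|+|v-v_*|\le C(\eta+n^2).
\]
A continuity argument yields \eqref{ap} and keeps all three quantities $O(\eta)$. The solution continues because its $S$ norm stays finite on bounded intervals.
\end{proof}

\begin{corollary}\label{trap}
If moreover $|\lambda_+|\le\eta$ for all $t\ge0$, then the estimates in Theorem \ref{main}(1) hold. In addition, $\|q\|_{L^2(0,\infty)}\le C\|r(0)\|_X$ and $|\lambda_+(0)|\le C\|r(0)\|_X^2$.
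\end{corollary}

\begin{proof}
By \eqref{ap}, $q\in L^2(0,\infty)$. Since $|\lambda_+|\le Cq$, we have $\lambda_+(t)\to0$ along a sequence $t\to\infty$. Pass to this limit in \eqref{ap} and \eqref{ode}, and use \eqref{mod} and Lemma \ref{modlem}.
\end{proof}

\subsection{The shooting argument: monotonicity}
Let $Y=G_{p_*}Y_+$ and $X^{cs}=\{f\in X:\Omega(f,G_{p_*}Y_-)=0\}$. For a small $\eta$, fixed in the next proof, consider the data
\begin{equation}\label{box}
\psi(0)=w_*+f+hY,\qquad f\in X^{cs},\quad\|f\|_X<\eta,\quad|h|\le2\eta .
\end{equation}
By \eqref{dlam},
\begin{equation}\label{lam0}
\lambda_+(0)=h+O(\|f\|_X^2+h^2).
\end{equation}
Proposition \ref{apriori} applies to these data, with $\eta$ replaced by a constant multiple of itself. Below, $M(T)$ denotes any function with $\log M(T)=o(T)$ that does not depend on the solution.

\begin{lemma}\label{cone}
Let $\psi$ have data \eqref{box} and satisfy $|\lambda_+|\le\eta$ on $[0,T]$. Let $\zeta\in C([0,T];X)\cap S(0,T)$ solve
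\[
\partial_t\zeta=i\Delta\zeta+iV_\psi\zeta+F,\qquad\zeta(0)=g+kY,
\]
with $g\in X$ and $k\in\R$. Put $\nu=d\lambda_+(\psi(T))\zeta(T)$ and $\|F\|_*=\|F\|_{L^1X}+\|F\|_{L^\infty L^1}$.
\begin{enumerate}
\item[(i)] If $g=0$, $F=0$ and $k=1$, then $\|\zeta\|_{S(0,t)}\le Ce^{-\sigma(T-t)/2}\,\nu$ for $0\le t\le T$. In particular $\nu>0$.
\item[(ii)] In general, $\|\zeta\|_{S(0,T)}\le M(T)\,(\|g\|_X+\|F\|_*+|\nu|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $d$ into $\mu_\pm=\Omega(\zeta,G_pY_\mp)$ and the vectors $d_1,d_2$ that correspond to $\mc T_1,\mc T_2$. Let $\ell(t)=\|(d_1,d_2)\|_{L^2(0,t)}$, and let $a>\|g\|_X+\|F\|_*$.

\emph{Step 1: reduction to finitely many variables.} The function $\zeta$ solves \eqref{lin} with the additional forcing $i(V_\psi-V_w)\zeta$. By \eqref{ap}, \eqref{A1} and \eqref{A2}, its $S'$ norm is at most $C\eta\|\zeta\|_S$. By \eqref{pair}, \eqref{mod} and \eqref{A3},
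\begin{equation}\label{sys}
|\dot d_1|+|\dot\mu_\pm\mp\alpha^2\sigma\mu_\pm|\le E,\qquad|\dot d_2|\le C|d_1|+E,
\end{equation}
where $E=C\big(q\|\zeta\|_X+\min(\|F\|_X,\|F\|_{L^1})\big)$. Note that
\[
\|E\|_{L^2(0,t)}\le C(\eta\|\zeta\|_{S(0,t)}+a).
\]
Since $p(0)=p_*+O(\eta)$,
\begin{equation}\label{init}
|\mu_+(0)-k|+|d_1(0)|+|d_2(0)|\le C(\eta|k|+\|g\|_X).
\end{equation}
So \eqref{ode} bounds $|k|+\|\mu_\pm\|_{L^2(0,t)}$ by $C(a+|\mu_+(t)|+\eta\|\zeta\|_{S(0,t)})$. We insert this in Theorem \ref{linthm} and absorb the small terms:
\begin{equation}\label{red}
\|\zeta\|_{S(0,t)}\le C\big(a+\ell(t)+|\mu_+(t)|\big).
\end{equation}

\emph{Step 2: an invariant cone.} For $0<\rho\le1/2$ define $m=m_\rho>0$ by
\[
m^2=\rho^{-4}a^2+\rho^{-2}|d_1|^2+|d_2|^2+\rho\ell^2 .
\]
By \eqref{sys}, $\dot m\le C\rho m+C\rho^{-1}E$. By \eqref{red}, $E\le C\rho^2m+Cq(\rho^{-1/2}m+|\mu_+|)$. Hence
\begin{equation}\label{gron}
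\max\big(\dot m,\ |\dot\mu_+-\alpha^2\sigma\mu_+|\big)\le C\rho m+C\rho^{-2}q\,(m+|\mu_+|).
\end{equation}
Recall that $q\le C\eta$. Fix $\rho=\rho_1$ small, and then $\eta$ small, so that the right side is at most $\frac\sigma{10}\max(m,|\mu_+|)$. Wherever $|\mu_+|\ge m_{\rho_1}$, we then have
\[
\tfrac d{dt}|\mu_+|\ge\tfrac\sigma2|\mu_+|>\dot m_{\rho_1}.
\]
So the cone $|\mu_+|>m_{\rho_1}$ is forward invariant. Inside it, \eqref{red} gives $\|\zeta\|_{S(0,t)}\le C|\mu_+(t)|$. If $\zeta$ is in the cone at time $T$, then \eqref{dlam} gives
\begin{equation}\label{numu}
|\nu-\mu_+(T)|\le C\eta|\mu_+(T)|\le\tfrac12|\mu_+(T)| .
\end{equation}

\emph{Step 3: proof of} (i). Take $a=\eta$. By \eqref{init}, $\mu_+(0)>m_{\rho_1}(0)$. Thus $\zeta$ stays in the cone, and $0<\mu_+(t)\le e^{-\sigma(T-t)/2}\mu_+(T)\le2e^{-\sigma(T-t)/2}\nu$.

\emph{Step 4: proof of} (ii). Take any $a>\|g\|_X+\|F\|_*+|\nu|$. If $\zeta$ ever entered the cone, \eqref{numu} would give $|\nu|>m_{\rho_1}(T)/2\ge2a$, which is false. So $|\mu_+|\le m_{\rho_1}$ on $[0,T]$. At $t=0$ this and \eqref{init} give $|k|\le Ca$.

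For any $\rho\le\rho_1$ we now have $m_\rho(0)\le C_\rho a$ and $|\mu_+|\le C_\rho m_\rho$. Then \eqref{gron} reads $\dot m_\rho\le(C\rho+C_\rho q)m_\rho$. Since $\int_0^Tq\le C\sqrt T$, Gronwall's inequality and \eqref{red} yield
\[
\|\zeta\|_{S(0,T)}\le C_\rho\,e^{C\rho T+C_\rho\sqrt T}a .
\]
As $\rho$ is arbitrary, (ii) follows.
\end{proof}

Fix $f$ and $T$. Stop the solution with data \eqref{box} at the first time when $|\lambda_+|\ge\eta$, or at time $T$ if that comes first. Let $\Theta_T(h)$ be the value of $\lambda_+$ at the stopping time. By \eqref{mod},
\begin{equation}\label{exit}
\tfrac d{dt}|\lambda_+|\ge\tfrac\sigma2\eta-C\eta^2>0\qquad\text{when }|\lambda_+|=\eta .
\end{equation}
Therefore $\Theta_T$ is continuous. By \eqref{lam0}, $\pm\Theta_T(\pm2\eta)>\eta$.

On the open set $J_T=\{h:|\Theta_T(h)|<\eta\}$ we have $\Theta_T=\lambda_+(\psi(T))$. This is smooth in $(f,h)$, and $\partial_h\Theta_T=\nu>0$ by Lemma \ref{cone}(i). So $\Theta_T$ rises from $-\eta$ to $\eta$ across each component of $J_T$, and it can never pass back from $\eta$ to $-\eta$. It follows that $J_T$ is an interval containing exactly one zero $h_T(f)$ of $\Theta_T$. The function $h_T$ is smooth by the implicit function theorem.

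Integrating Lemma \ref{cone}(i) in $h$, we find that two solutions with the same $f$ and with $h,h'\in J_T$ satisfy
\begin{equation}\label{close}
\|\psi-\psi'\|_{S(0,t)}\le C\eta\,e^{-\sigma(T-t)/2},\qquad0\le t\le T .
\end{equation}
In particular, $|J_T|\to0$. By \eqref{exit}, $\overline{J_{T+1}}\subset J_T$. So these intervals have exactly one common point $h(f)$. It is the unique $h$ for which $|\lambda_+|<\eta$ for all $t\ge0$. Corollary \ref{trap} applies to this solution, and together with \eqref{lam0} it gives
\begin{equation}\label{tang}
|h(f)|\le C\|f\|_X^2 .
\end{equation}

\subsection{Smoothness of the invariant manifold}
Let $\Psi_T(f)$ and $\Psi(f)$ be the solutions with $h=h_T(f)$ and $h=h(f)$, respectively.

\begin{proposition}\label{smooth}
On the ball $\|f\|_X<\eta/2$, the map $\Psi$ is $C^\infty$ into $S(0,t)$ for every $t$, and $\|d^j\Psi\|_{S(0,t)}\le M_j(t)$ for every $j$. In particular, $h$ is $C^\infty$.
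\end{proposition}

\begin{proof}
Let $\zeta_j$ be the $j$-th derivative of $\Psi_T$ in a unit direction $g\in X^{cs}$. We claim that $\|\zeta_j\|_{S(0,T)}\le M_j(T)$ for $\|f\|_X<\eta$. For $j=0$ this norm is $O(\la T\ra^{1/2})$.

For $j\ge1$, $\zeta_j$ solves the equation of Lemma \ref{cone} with $\zeta_j(0)\in\delta_{j1}g+\R Y$. Its forcing is a sum of triple products of the $\zeta_i$ with $i<j$. Differentiating the identity $\lambda_+(\Psi_T(f)(T))=0$ exactly $j$ times bounds $|\nu|$ by a polynomial in the norms of these same $\zeta_i$. The claim follows by induction from \eqref{A2} and Lemma \ref{cone}(ii).

By \eqref{close}, the difference $\Psi_{T+1}-\Psi_T$ has norm at most $Ce^{-\sigma T/4}$ in $S(0,T/2)$. On a segment of fixed length one has the Landau--Kolmogorov inequality
\[
\|u^{(j)}\|_\infty\le C_j\|u\|_\infty^{1/2}\|u\|_{C^{2j}}^{1/2}.
\]
Apply it on segments of length $\eta/2$ and polarize. For $\|f\|_X<\eta/2$ this gives
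\[
\|d^j(\Psi_{T+1}-\Psi_T)\|_{S(0,T/2)}\le C_je^{-\sigma T/9}.
\]
Sum over the integers $T\ge2t$.
\end{proof}

By Taylor's formula, $\Psi$ is smooth in each of the weighted norms of Theorem \ref{main}(2). The same holds for $w$ and $r$, because $\psi\mapsto w_p$ maps $\mc U$ into $X\cap X^6$ with bounded derivatives. Analyticity on bounded time intervals follows from the local theory and Lemma \ref{modlem}.

\subsection{The centre-stable manifold}
Let $\mc G(w_*)=\{w_*+f+h(f)Y:\|f\|_X<\eta/2\}$. We have shown the following, for some locally uniform $\epsilon=\epsilon(\mc O)>0$.
\begin{itemize}
\item A solution starting on $\mc G(w_*)$ stays within $C\|\psi(0)-w_*\|_X$ of $\mc O$.
\item A solution that starts within $\epsilon$ of $w_*$, and stays within $\epsilon$ of $\mc O$ for all $t\ge0$, starts on $\mc G(w_*)$.
\end{itemize}
After decreasing $\epsilon$, we may assume that it is Lipschitz, with constant $1/10$, for the distance between orbits. Choose $\delta(\mc O)>0$ so that solutions starting in $\mc G(w_*)\cap B(w_*,\delta)$ stay within $\epsilon/10$ of $\mc O$. Define $\mc N$ as the set of values of all these solutions, for all $t\ge0$ and all admissible $w_*$. The flow is a local diffeomorphism, so $\mc N$ is a union of smooth hypersurfaces.

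Let $\psi_0\in\mc N$ arise from the orbit $\mc O$, and take $w_*\in\mc O$ within $\epsilon/10$ of $\psi_0$. By the triangle inequality, every solution starting in $\mc N\cap B(\psi_0,\epsilon/10)$ stays within $\epsilon/2$ of $\mc O$. So this set lies in $\mc G(w_*)$. A hypersurface contained in another is open in it. Hence $\mc N$ coincides with $\mc G(w_*)$ near $\psi_0$. Thus $\mc N$ is an embedded smooth hypersurface, and (1) and (2) hold on it.

Forward invariance holds by definition. For small $t<0$, the point $\psi(t)$ is near $\psi_0$ and its solution stays within $\epsilon$ of $\mc O$. It therefore lies on $\mc G(w_*)$, and so on $\mc N$. This proves (4).

In the frame of $w_*$, the unstable subspace is $\R Y$ and the centre-stable subspace is $X^{cs}$. Near $w_*$, the manifold $\mc N$ is a graph over $X^{cs}$, tangent to it by \eqref{tang}. It is invariant under the flow, translations and phase rotations. This gives the first two conditions of Section \ref{cs}.

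For the third, let $\psi(0)\in\mc N\cap W^u$. Then $\psi$ stays near $\mc O$ for all $t\in\R$. Corollary \ref{trap}, applied from time $-T$, gives $\|r(0)\|_X\le C\|r(-T)\|_X\to0$. So $\psi$ is a soliton. It converges backward in time to $w_*$ in the moving frame, and hence $\psi(0)=w_*$. This proves (5).

\subsection{Scattering}
By \eqref{force}, $\partial_tr-i\Delta r=iV_wr+F$. The right side belongs to $S'(0,\infty)$ by Corollary \ref{trap}, \eqref{A1} and \eqref{A2}. By \eqref{A4}, $e^{-it\Delta}r(t)$ is Cauchy in $X$ as $t\to\infty$. This proves (3) and completes the proof of Theorem \ref{main}.\qed

\subsection{Failure of analyticity}
We now prove Theorem \ref{nonan}. The idea is that a velocity change $\tau$ displaces the soliton by $2\tau T$ at time $T$, and a fast wave packet arriving at that time detects the displacement. Analyticity in $\tau$ would then force a soliton profile to have compactly supported Fourier transform.

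Suppose that $\mc N=\{\mc H=0\}$ near $w_*$, with $\mc H$ real analytic and $d\mc H\ne0$.

\emph{Step 1: the second fundamental form.} Let $G_\tau$ be multiplication by $e^{i(v_*\cdot x+\tau x_1)}$, and let $\Pi z=z-\Omega(z,Y_-)Y_+$. For a Schwartz function $u_0$, the vector
\[
f_\tau=G_\tau\Pi(e^{-i\tau x_1}u_0)=G_0u_0-\Omega(G_0u_0,G_\tau Y_-)\,G_\tau Y_+
\]
is tangent to $\mc N$ at the soliton $G_\tau Q$. Let $h_\tau$ be the graph function at that soliton, and set
\[
B(\tau,u_0)=d^2h_\tau(0)(f_\tau,f_\tau)=-\frac{d^2\mc H(G_\tau Q)(f_\tau,f_\tau)}{d\mc H(G_\tau Q)\,G_\tau Y_+}.
\]
By exponential decay, $G_\tau Q$ and $G_\tau Y_\pm$ are analytic in $\tau$. So $B$ extends holomorphically to a disc $|\tau|<\tau_0\le1$ that does not depend on $u_0$, and on this disc
\begin{equation}\label{hol}
|B(\tau,u_0)|\le C\|u_0\|_{H^{1/2}}^2 .
\end{equation}

For real $\tau$, differentiate the family of solutions $\Psi(\theta f_\tau)$ twice at $\theta=0$. The first derivative is $G_{p(t)}z(t)$, where $p(t)$ is the free path of the soliton and $z(t)=e^{tA}\Pi(e^{-i\tau x_1}u_0)$. Let $\zeta_2$ be the second derivative and $\mu=\Omega(\zeta_2,G_pY_-)$. Then $\mu(0)=B$, and \eqref{pair} gives
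\[
\dot\mu=\sigma\mu-2\la2Q|z|^2+Qz^2,Y_-\ra .
\]
By Proposition \ref{smooth}, $\mu$ grows subexponentially. Therefore
\begin{equation}\label{B}
B(\tau,u_0)=2\int_0^\infty e^{-\sigma t}\la2Q|z|^2+Qz^2,Y_-\ra\,dt .
\end{equation}

\emph{Step 2: a fast wave packet.} Fix $g$ with $\widehat g\in C_c^\infty$ and write $g_t=e^{it\Delta}g$. For large $T$, take $N=e^T$ and $u_0=e^{-iT\Delta}(e^{iNx_3}g)$. The free wave $z^0(t)=e^{tA_0}(e^{-i\tau x_1}u_0)$ satisfies
\[
|z^0(t,x)|=\big|g_{t-T}\big(x+2\tau te_1-2N(t-T)e_3\big)\big| .
\]
By nonstationary phase, for every Schwartz function $\chi$ and every $n$,
\begin{equation}\label{pass}
\|\chi z^0(t)\|_2\le C_n\la N(t-T)\ra^{-n}.
\end{equation}
Since $z^0$ has frequency about $N$, we also have $\|z^0-\Pi z^0\|_2\le C_nN^{-n}$. Next, $\Pi$ commutes with $A$, so
\[
z(t)-\Pi z^0(t)=\int_0^te^{(t-t')A}\,\Pi\,iV_Qz^0(t')\,dt' .
\]
By \eqref{ES}, $\|e^{tA}\Pi\|_{L^2\to L^2}\le C\la t\ra$ for $t\ge0$. Hence $\|z-z^0\|_2\le C\la t\ra/N$ for all $t\ge0$, and $\|z-z^0\|_2\le C_nN^{-n}$ for $t\le T-1$. In view of \eqref{pass}, replacing $z$ by $z^0$ in \eqref{B} costs $O(e^{-\sigma T}T^2N^{-2})$.

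Now add the results for $u_0$ and $iu_0$. The terms in $(z^0)^2$ cancel, and we are left with
\[
8\int_0^\infty e^{-\sigma t}\int W|z^0|^2\,dx\,dt,\qquad W=Q\,\Re Y_- .
\]
Substitute $t=T+\theta/(2N)$ and $a=2\tau T$. By \eqref{pass}, the range $|\theta|>N^{1/4}$ is negligible. On the remaining range, setting $\theta/N=0$ changes the integrand by $O(|\theta|/N)$. Thus, uniformly for real $|a|<2\tau_0T$,
\begin{equation}\label{asym}
\Phi_T(a):=\tfrac14Ne^{\sigma T}\Big(B\big(\tfrac a{2T},u_0\big)+B\big(\tfrac a{2T},iu_0\big)\Big)=\Lambda(a)+O(e^{-T/2}),
\end{equation}
where $\Lambda$ is the Schwartz function
\[
\Lambda(a)=\int_\R\int_{\R^3}W(x)\,|g(x+ae_1-\theta e_3)|^2\,dx\,d\theta .
\]

\emph{Step 3: a contour shift.} By \eqref{hol}, $\Phi_T$ is holomorphic on $|a|<2\tau_0T$ and bounded there by $Ce^{(2+\sigma)T}$. Let $\beta=2(3+\sigma)/\tau_0^2$ and $k\ge k_0:=4(3+\sigma)/\tau_0$. Consider
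\[
\int_{-\tau_0T}^{\tau_0T}\Phi_T(a)\,e^{-ika-\beta a^2/T}\,da .
\]
By \eqref{asym}, this tends to $\widehat\Lambda(k)$ as $T\to\infty$. On the other hand, we may move the path to the other three sides of the rectangle of depth $\tau_0T/2$ below the segment. There the exponential factor has modulus at most $e^{-3(3+\sigma)T/2}$, so the integral tends to $0$. Hence $\widehat\Lambda(k)=0$ for all $k\ge k_0$.

The number $k_0$ does not depend on $g$. Apply the conclusion to all translates of $g$ in the direction $e_2$, and integrate over them. This gives $\widehat W(-ke_1)\,\widehat{|g|^2}(ke_1)=0$. For each $k$ we can choose $g$ so that the second factor is nonzero. So $\widehat W(-ke_1)=0$ for $k\ge k_0$.

Since $W$ is radial and decays exponentially, it follows that $W=0$. Thus $Y_-$ is purely imaginary. But then $AY_-$ is real, which contradicts $AY_-=-\sigma Y_-\ne0$.

Finally, consider any $C^1$ hypersurface through $w_*$ with property (1), in our normalization or in that of \cite{Bec}. Its points near $w_*$ generate solutions that stay near $\mc O$. By Theorem \ref{main}(5) it is locally contained in $\mc N$, and therefore locally equal to $\mc N$. So it is not analytic.\qed

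\section{Linear estimates}\label{linsec}

\subsection{The free evolution}
The $L^2\to L^2$ and $L^1\to L^\infty$ bounds for $e^{it\Delta}$ give, uniformly in $a\in\R^3$,
\begin{equation}\label{dec}
\|e^{a\cdot\nabla}e^{it\Delta}\|_{H_+\to H_-}\le C\la t\ra^{-3/2}.
\end{equation}
Indeed, this is immediate with $L^2$ or $H^1$ in place of $H^{1/2}$, and we interpolate. The next lemma is the only place where the three settings need different arguments.

\begin{lemma}\label{free}
Let $p$ be a path as in Theorem \ref{linthm}. If $\partial_tu=i\Delta u+F$, then
\[
\|u\|_S+\|u\|_{L^2H_-}\le C(\|u(0)\|_X+\|F\|_{S'}).
\]
\end{lemma}

\begin{proof}
The bound in $S$ is \eqref{A4}. For the local norm, forcing in $L^2H_+$ is handled by \eqref{dec}. Forcing in $L^1X$ reduces to the case $F=0$ by Minkowski's inequality. So let $u=e^{it\Delta}f$.

The part of $f$ at frequencies $|\xi|\ge c$ lies in $H^{1/2}$, and the endpoint Strichartz estimate and \eqref{A1} control it. For the part at frequencies $|\xi|\le2c$, with $c$ small, it suffices to prove
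\begin{equation}\label{trace}
\int|u(t,y(t)+x)|^2\,dt\le C\|f\|_X^2\qquad\text{for all }x .
\end{equation}
Indeed, we can apply \eqref{trace} to $u$ and $\nabla u$ and integrate against $\la x\ra^{-4}dx$. Let $f_j$ and $u_j$ denote the pieces at frequency $2^j\lesssim c$.

(a) We may assume $|\dot y-2v_*|\le|v_*|$. The $TT^*$ kernel of the map $f_j\mapsto u_j(t,y(t)+x)$ is
\[
\int e^{i\xi\cdot(y(t)-y(t'))-i(t-t')|\xi|^2}\chi(2^{-j}\xi)\,d\xi,
\]
where $\chi$ is an annular cutoff. For small $c$, the gradient of the phase has length at least $|v_*||t-t'|/2$. Two integrations by parts bound the kernel by $C2^{3j}(1+2^j|t-t'|)^{-2}$. By Schur's test, the map has norm at most $C2^j$ from $L^2$ to $L^2_t$. Finally, $\sum_j2^j\|f_j\|_2\le C\|f\|_{\dot H^{1/2}}$.

(b) Here $y=0$. Plancherel's theorem in the variable $|\xi|^2$ gives
\[
\int|u(t,x)|^2dt\le C\int_0^\infty\Big(\int_{S^2}|\widehat f(\varrho\omega)|\,d\omega\Big)^2\varrho^3\,d\varrho\le C\|f\|^2_{\dot H^{1/2}} .
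\]

(c) The Bernstein and Strichartz inequalities give $\|u_j\|_{L^2L^\infty}\le C2^{j/2}\|f_j\|_2$. This is summable because $s<1/2$.
\end{proof}

\begin{remark}\label{fail}
Lemma \ref{free} is false for $X=\dot H^{1/2}$ and $v_*=0$. By \cite[Theorem 1.1]{GLNY}, $e^{it\Delta}$ does not map $\dot H^{1/2}$ boundedly into $L^2_tL^\infty_x$. So for every $K$ there are a Schwartz function $f$ with $\|f\|_{\dot H^{1/2}}=1$ and a smooth path $y_0$ on a bounded interval such that $\int|e^{it\Delta}f(y_0(t))|^2dt>K$.

Replace $f$ by $\lambda^{-1}f(x/\lambda)$ and $y_0$ by $y(t)=\lambda y_0(t/\lambda^2)$. The norm of $f$ is unchanged, and $\|\dot y\|_\infty+\|\ddot y\|_1=O(1/\lambda)$. Yet $\|u\|_{L^2H_-}^2\ge cK$ for all large $\lambda$.
\end{remark}

\subsection{The time-dependent case}\label{td}
\begin{proof}[Proof of Theorem \ref{linthm}]
It suffices to bound $\|\zeta\|_{L^2H_-}$. Lemma \ref{free}, with forcing $F+iV_w\zeta$, then gives the bound in $S$.

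\emph{Step 1: the frozen operator.} Put
\[
\tilde A=AP_c-P_d=A_0+L,\qquad L=iV_Q-(A+1)P_d .
\]
The operator $L$ maps $H_-$ to $H_+$, and $e^{t\tilde A}=e^{tA}P_c+e^{-t}P_d$. By \eqref{ES}, $\la x\ra^{-2}e^{t\tilde A}\la x\ra^{-2}$ has norm $O(\la t\ra^{-3/2})$ on $L^2$ for $t\ge0$. The same holds on $H^2$, by commuting with $A$ and using elliptic regularity. By interpolation, it holds on $H^{1/2}$.

Thus the Duhamel operators
\[
K_0F=\int_0^te^{(t-t')A_0}F(t')\,dt',\qquad K_1F=\int_0^te^{(t-t')\tilde A}F(t')\,dt'
\]
are bounded from $L^2H_+$ to $L^2H_-$. Duhamel's formula gives $K_1-K_0=K_1LK_0$, so
\begin{equation}\label{inv}
(1+K_1L)(1-K_0L)=1\qquad\text{on }L^2H_- .
\end{equation}

\emph{Step 2: the moving frame.} Write $\zeta=G(t)z$, where $G(t)=G_{(1,v_*,y(t),\vartheta(t))}$. This identifies the moving norms of $\zeta$ with the fixed norms of $z$, up to constants. By Galilean invariance,
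\[
U(t,t'):=G(t)^{-1}e^{i(t-t')\Delta}G(t')=e^{i\beta}e^{a\cdot\nabla}e^{(t-t')A_0},
\]
where $a\in\R^3$ and $\beta\in\R$ depend on $(t,t')$ and satisfy $|a|+|\beta|\le C\epsilon_0|t-t'|$.

The identity $\nabla e^{it\Delta}=\frac i{2t}(xe^{it\Delta}-e^{it\Delta}x)$ shows that $(e^{a\cdot\nabla}-1)e^{it\Delta}$ has norm at most $C|a|/|t|$ from $H_+$ to $H_-$ when $|a|\le1$. Together with \eqref{dec}, this gives
\[
\|U(t,t')-e^{(t-t')A_0}\|_{H_+\to H_-}\le C\min\big(\epsilon_0\la t-t'\ra,\ \la t-t'\ra^{-3/2}\big).
\]
The right side has integral $O(\epsilon_0^{1/5})$. So $KF=\int_0^tU(t,t')F(t')\,dt'$ satisfies
\[
\|K-K_0\|_{L^2H_+\to L^2H_-}\le C\epsilon_0^{1/5}.
\]

\emph{Step 3: absorption.} In the new frame the soliton is $G_{(\alpha,v-v_*,0,0)}Q$, which differs from $Q$ by $O(\epsilon_0)$ in every Schwartz seminorm. The same is true of the functions against which $d$ tests $z$. So $\|P_dz\|_+\le C(|d|+\epsilon_0\|z\|_-)$. The potential term therefore equals $Lz+E$, with
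\[
\|E\|_+\le C(|d|+\epsilon_0\|z\|_-).
\]
Let $G(t)z_0$ be the solution of $\partial_tu=i\Delta u+F$ with $u(0)=\zeta(0)$. Then $z=z_0+K(Lz+E)$, that is,
\[
(1-K_0L)z=z_0+(K-K_0)Lz+KE .
\]
Apply \eqref{inv}, and estimate $z_0$ by Lemma \ref{free}:
\[
\|z\|_{L^2H_-}\le C\big(\|\zeta(0)\|_X+\|F\|_{S'}+\|d\|_{L^2}\big)+C\epsilon_0^{1/5}\|z\|_{L^2H_-}.
\]
The left side is finite, since $\zeta\in C(I;X)$. For small $\epsilon_0$ the last term is absorbed.
\end{proof}

\appendix
\section{Spaces of functions}
Here $\dot W^{s,\gamma}$ has norm $\||\nabla|^sf\|_\gamma$, and $\chi$ denotes a Schwartz function of $x-y(t)$. First,
\begin{equation}\label{A1}
\begin{gathered}
\|f\|_-\le C\min(\|f\|_X,\|f\|_{W^{1/2,6}}),\\
\|f\|_{X^{6/5}}\le C\|f\|_+,\qquad\|\chi f\|_+\le C_\chi\|f\|_- .
\end{gathered}
\end{equation}
These follow from H\"older's inequality with zero and one derivative, and interpolation. For the bound by $\|f\|_X$, note that the high frequencies of $f$ lie in $H^{1/2}$ and the low frequencies lie in $W^{1,\infty}$.

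Next, $S\subset L^4X^3\cap L^3X^{18/5}\cap L^\infty L^3$, while $X^3\subset L^6$ and $X^{18/5}\subset L^9$. The fractional Leibniz rule \cite{ChW}, with $\frac12=\frac13+\frac16=\frac5{18}+\frac19+\frac19$, gives
\begin{equation}\label{A2}
\begin{gathered}
\|fg\|_{L^2X}\le C\|f\|_S\|g\|_S,\\
\|fgh\|_{L^1X}+\|fgh\|_{L^\infty L^1}\le C\|f\|_S\|g\|_S\|h\|_S .
\end{gathered}
\end{equation}
Since $\dot H^{1/2}\subset L^3$,
\begin{equation}\label{A3}
|\la fgh,\chi\ra|\le C_\chi\|f\|_-\|g\|_-\|h\|_X .
\end{equation}
Any factor in \eqref{A2} or \eqref{A3} may be conjugated.

By the Strichartz estimates of Keel--Tao \cite{KT} and \eqref{A1}, solutions of $\partial_tu=i\Delta u+F$ obey
\begin{equation}\label{A4}
\|u\|_S\le C(\|u(0)\|_X+\|F\|_{S'}).
\end{equation}
The standard local theory \cite{CW} follows from \eqref{A4} and the trilinear estimate. Solutions exist and are unique in $C(I;X)\cap S(I)$, and they continue for as long as their $S$ norm is finite. The nonlinearity is polynomial, so on a compact time interval they depend real analytically on the data. By time reversibility, the flow maps are local diffeomorphisms.

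\end{document}
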